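# A Short Proof of Rapid Mixing for the Robust Dikin Walk

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study sampling from $\pi\propto e^{-f}$, where $f$ is convex and $L$-Lipschitz on a polytope in $\mathbb R^d$ that has $n$ constraints and lies in a ball of radius $R$. Gu, Kuang, Ma, Song and Zhang stated that a regularized Dikin walk, using approximate Hessians of a $\nu$-self-concordant barrier, mixes from a $w$-warm start in $\widetilde O((\nu d+dL^2R^2)\log(w/\delta))$ steps.

We give a short, self-contained proof for all the polytope barriers they treat: logarithmic, volumetric and Lee–Sidford. The last gives $\widetilde O((d^2+dL^2R^2)\log(w/\delta))$ steps of cost $\widetilde O(nd^{\omega-1})$. The main step is to predict the Lewis ellipsoid at the proposed point linearly, and to bound the error by the residual of its defining equation. We also show that a restriction on the barrier is necessary: for arbitrary self-concordant barriers, the statement fails on the cube.

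## 1 Introduction

The Dikin walk samples from a convex body by taking Gaussian steps shaped by the Hessian $H(x)$ of a barrier. Gu, Kuang, Ma, Song and Zhang [GKM+24] proposed a robust version for log-concave targets, which needs only a spectral approximation of $H$.

The difficulty in analyzing it lies in the Metropolis filter. For a random step $h$ of constant local length, self-concordance bounds $h^\top(H(x+h)-H(x))h$ by a constant, while the filter needs $O(1/d)$. For the Lee–Sidford barrier, $H$ depends on Lewis weights, which are defined implicitly. The corresponding estimate in [GKM+24, Lemma D.5] is only sketched, and Kook [Koo26] observed that the sketch does not reach the required scale (see also [Lu26]). Later proofs of such estimates follow higher derivatives of the weights along the step. This leads to the question:

> *Can the robust walk be analyzed using only a linearization of the Lewis weights at the current point?*

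We show that it can. The regularizer and the approximation error then take a few lines each.

### 1.1 Related works

The walk is due to Kannan and Narayanan [KN12]. Sachdeva and Vishnoi [SV16] analyzed the log-barrier through a cubic and a quartic Gaussian polynomial, and our regularity condition abstracts their argument. We take $\bar\nu$-symmetry from Laddha, Lee and Vempala [LLV20]. The regularizer and its treatment in the cross-ratio distance come from Mangoubi and Vishnoi [MV23]. The robust algorithm and its reversibility come from [GKM+24].

For Lewis-type metrics, the analyses in [CDWY18, KV24, JC25] have leading term $d^{5/2}$, and [Koo26] has $d^{9/4}$. The closest works are those of Chen and Kook [CK26] and Lu [Lu26], whose theorems reach $d^2$ for linear $f$ and an exactly known metric. Table 1 compares them with ours. Chen and Kook also report a concurrent $d^2$ result of Song and Zhang. We have not consulted that paper and make no comparison with its proof.

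The variational description of Lewis weights goes back to [Lew78, CP15]. Our linear prediction is a matrix form of the first-derivative formula of Lee and Sidford [LS19]. The norm comparisons (8) and (10) also originate in their work, and we reprove them. Bounding an error by a residual is a standard device for monotone equations, and comparing chains by pointwise domination goes back to Peskun [Pes73].

### 1.2 Our results

A *metric* on a convex body $K$ is a continuous map $H$ from $\operatorname{int}K$ to positive definite matrices. An *$\epsilon$-oracle* for $H$ reports whether a point $x$ lies in $\operatorname{int}K$. If so, it returns a positive definite $\widetilde H(x)$ such that, with probability at least $1/2$,
$$(1-\epsilon)H(x)\preceq\widetilde H(x)\preceq(1+\epsilon)H(x).$$
Each call uses fresh randomness, if any. Symmetry and regularity are defined in Appendix B.

**Theorem 1.1 (Robust sampling).** *Let $K\subset\mathbb R^d$ be a convex body inside a ball of radius $R$. Let $f:K\to\mathbb R$ be convex and $L$-Lipschitz, and let $\pi\propto e^{-f}$. Let $H$ be a $\bar\nu$-symmetric, $1$-regular metric with an $\epsilon$-oracle of cost $\mathcal C$, where $\epsilon=O(1/d)$ and $\epsilon\le1/2$.*

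*Run Algorithm 1 with $\alpha=\alpha_0/d$, for a small absolute constant $\alpha_0$, from an initial density at most $w\pi$. For every $\delta\in(0,1)$, its law is within total variation distance $\delta$ of $\pi$ after*
$$O\big((\bar\nu d+dL^2R^2)\log(w/\delta)\big)$$
*steps. A step takes $O(1)$ evaluations of $f$ and $O(\mathcal C+d^\omega)$ further operations, where $\omega$ is the matrix multiplication exponent.*

For a polytope $K=\{x:Ax\le b\}$ with $n$ nonzero rows, let $A_x$ have rows $a_i(x)=a_i/(b_i-a_i^\top x)$. Let $W_x$ be the diagonal matrix of $\ell_p$ Lewis weights of $A_x$, and put
$$\Psi_p(x)=\log\det\big(A_x^\top W_x^{1-2/p}A_x\big).$$
Up to normalization, this is the volumetric barrier for $p=2$ and the Lee–Sidford barrier for $4\le p=\Theta(\log n)$.

**Theorem 1.2 (The three barriers).** *On a bounded polytope with nonempty interior, each metric below is $1$-regular and $\bar\nu$-symmetric after multiplication by a scalar of the indicated size.*

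| Barrier | Metrics | Scalar | $\bar\nu$ |
|---|---|---|---|
| Logarithmic | $A_x^\top A_x$ | $O(1)$ | $O(n)$ |
| Volumetric | $\nabla^2\Psi_2$, $\ A_x^\top W_xA_x$ | $O(\sqrt n)$ | $O(\sqrt n\,d)$ |
| Lee–Sidford | $\nabla^2\Psi_p$, $\ A_x^\top W_xA_x$, $\ A_x^\top W_x^{1-2/p}A_x$ | $\log^{O(1)}n$ | $d\log^{O(1)}n$ |

*Hence Algorithm 1 takes $\widetilde O((\nu d+dL^2R^2)\log(w/\delta))$ steps, where $\nu$ is the usual parameter of the barrier: $n$, $O(\sqrt n\,d)$ or $\widetilde O(d)$, respectively. With either of the last two metrics, it takes*
$$\widetilde O\big((d^2+dL^2R^2)\log(w/\delta)\big)$$
*steps, each costing $O(1)$ evaluations of $f$ and $\widetilde O(nd^{\omega-1})$ operations.*

This proves Theorem 1.2 of [GKM+24], and their Theorem 1.1 for every barrier that their proof addresses. It covers both the exact Hessians and the weighted matrices used there in their place. That paper also rescales the Lee–Sidford metric by a polylogarithmic factor.

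Their Theorem 1.1 is worded for an arbitrary self-concordant barrier. We do not prove it in that generality, because it is false, even with the conditions added in their appendix.

**Proposition 1.3 (Arbitrary barriers fail).** *There are $d$-self-concordant barriers on $[-1,1]^d$ satisfying all of [GKM+24, Assumption B.1] with $\bar\nu=2d$, and starts with $\log w=2d\log d$, for which the following holds. Take $f=0$, $L=0$, exact Hessians, and $d^{-3/2}\le\alpha\le O(1/d)$. After any number of steps polynomial in $d$, the law of Algorithm 1 is at total variation distance $1-o(1)$ from $\pi$.*

| Reference | $f$ | Approximate $H$ | Steps | Control of the filter |
|---|---|---|---|---|
| [GKM+24] | convex, Lipschitz | yes | $(d^2+dL^2R^2)\log\frac w\delta$ | convexity of $\log\det(H+I)$; main estimate sketched |
| [CK26, Thm. 1] | linear | no | $d^2\log^4\frac w\delta$ | acceptance at most points, with $s$-conductance |
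| [CK26, Thm. 2] | linear | no | $d^2\log\frac w\delta$ | strong and lower-trace self-concordance, mixed trace, fourth-order bootstrap |
| [Lu26] | linear | no | $d^2\log\frac w\delta$ | derivative bounds of all orders, Wiener chaos |
| This work | convex, Lipschitz | yes | $(d^2+dL^2R^2)\log\frac w\delta$ | one residual bound, Gaussian moments |

*Table 1: Analyses of the Lee–Sidford walk, omitting polylogarithmic factors in $n$ and $d$.*

## 2 Technical Overview

> **Algorithm 1** (the robust soft-threshold Dikin walk of [GKM+24]). From the current point $x$, repeat:
>
> 1. Call the oracle at $x$. Let $\widetilde Q_x$ be the Gaussian density with mean $x$ and covariance $\alpha(\widetilde H(x)+L^2I)^{-1}$. Draw $z\sim\widetilde Q_x$.
> 2. Call the oracle at $z$. If $z\notin\operatorname{int}K$, stay at $x$.
> 3. Otherwise form $\widetilde Q_z$ in the same way, and move to $z$ with probability
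> $$\frac12\min\Big\{1,\ \frac{e^{-f(z)}\widetilde Q_z(x)}{e^{-f(x)}\widetilde Q_x(z)}\Big\}.$$

### 2.1 Approximation costs a constant factor

Suppose the precision matrix of a Gaussian is correct within a factor $1\pm O(1/d)$. Then its density dominates a constant multiple of a slightly narrower exact Gaussian. This domination survives the Metropolis filter, so it suffices to bound the conductance of an exact walk.

### 2.2 One expansion controls the filter

We write $H(x+h)-H(x)$ as a linear term plus a remainder, and measure the remainder by an $\ell_4$-type norm of $h$. For a Gaussian step of scale $r$, the two parts contribute $O(r\sqrt d)$ and $O(r^2d)$ to the logarithm of the acceptance ratio. This accounts for both the determinant and the quadratic form, so no convexity of $\log\det$ is needed. The regularizer is constant and cancels from the difference.

### 2.3 Predicting the Lewis ellipsoid

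The Lewis ellipsoid at $x+h$ solves an equation $M^{-1}=\Gamma(M)$ with $\Gamma$ monotone. We solve the linearized equation and substitute the answer into the true one. The residual is quadratic in quantities that are linear in $h$, and hence Gaussian. Monotonicity bounds the error of the prediction by this residual. We never examine a point between $x$ and $x+h$.

## 3 Conclusion

Rapid mixing of the robust Dikin walk follows from symmetry and a first-order expansion of the metric with an $\ell_4$ remainder. For Lewis weights, the expansion follows from the monotonicity of their defining equation. Self-concordance alone cannot replace it. We have not optimized logarithmic factors, and we do not address the separate theorem of [GKM+24] on spectrahedra.

# Appendix

**Roadmap.** Appendix A lists the outside results we use, and Appendix B states the two conditions on the metric. Appendices C, D and E prove Theorem 1.1, Theorem 1.2 and Proposition 1.3, in that order.

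## A Preliminaries

For matrices, $\|\cdot\|$ is the operator norm, $\|\cdot\|_F$ is the Frobenius norm, and $\langle\cdot,\cdot\rangle$ is the trace inner product. Products, powers and inequalities of vectors in $\mathbb R^n$ are entrywise. For a positive vector $c$, put $\|y\|_c^2=\sum_ic_iy_i^2$.

Since $\log(1+s)\ge s-s^2$ for $s\ge-1/2$, every symmetric $\Delta$ with $\|\Delta\|\le1/2$ satisfies
$$\log\det(I+\Delta)\ge\operatorname{tr}\Delta-\|\Delta\|_F^2.\tag{1}$$
We use Pinsker's inequality $\mathrm{TV}^2\le\mathrm{KL}/2$, the Poincaré inequality $\operatorname{Var}\varphi(\xi)\le\mathbb E\|\nabla\varphi(\xi)\|_2^2$ for a standard Gaussian $\xi$, and three published results.

For a chord of $K$ with endpoints $x',y'$, and points in the order $x',x,y,y'$, the cross-ratio distance is
$$d_K(x,y)=\frac{\|x-y\|_2\,\|x'-y'\|_2}{\|x'-x\|_2\,\|y-y'\|_2}.$$

**Lemma A.1 ([LV07, Theorem 2.5]).** *If $\pi$ is a log-concave distribution on a convex body $K$ and $S_1,S_2,S_3$ is a measurable partition of $K$, then $\pi(S_3)\ge d_K(S_1,S_2)\pi(S_1)\pi(S_2)$.*

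**Lemma A.2 ([LS93, Corollary 1.5]).** *Let $P$ be a lazy chain, reversible for $\pi$, with conductance $\phi=\inf_{0<\pi(S)\le1/2}\pi(S)^{-1}\int_SP(x,S^c)\,d\pi(x)$. After $T$ steps from a $w$-warm start, its total variation distance from $\pi$ is at most $\sqrt w(1-\phi^2/2)^T$.*

The third is needed only for the running time.

**Lemma A.3 ([FLPS22]).** *For $p\ge4$, the $\ell_p$ Lewis weights of an $n\times d$ matrix of rank $d$ can be computed within factors $1\pm\epsilon$ using $O(p^3\log(np/\epsilon))$ leverage score computations for row rescalings of the matrix.*

## B Sufficient Conditions on the Metric

Write $\|h\|_x^2=h^\top H(x)h$.

**Definition B.1 (Symmetry [LLV20]).** $H$ is *$\bar\nu$-symmetric* if, for all $x\in\operatorname{int}K$ and all $h$,
$$\|h\|_x\le1\ \Longrightarrow\ \{x+h,x-h\}\subset K\ \Longrightarrow\ \|h\|_x^2\le\bar\nu.$$

**Definition B.2 (Regularity).** Let $\kappa\ge1$. A $\bar\nu$-symmetric metric $H$ is *$\kappa$-regular* if, at each $x$, there are a linear map $h\mapsto B_h$ into symmetric matrices and a continuous function $N\ge0$ with $N(sh)=s^2N(h)$, such that for all $h,k,l\in\mathbb R^d$:

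- **(R1)** $N(h)\le\kappa\|h\|_x^2$. Moreover, $\mathbb EN(\zeta)^2\le\kappa^2d$ for every centered Gaussian $\zeta$ with covariance $\preceq H(x)^{-1}$.
- **(R2)** Both $|k^\top B_lk|$ and $|k^\top B_kl|$ are at most $\kappa\|l\|_xN(k)$.
- **(R3)** If $\|h\|_x<1/\kappa$, then $|k^\top(H(x+h)-H(x)-B_h)k|\le\kappa N(h)N(k)$.

Both definitions are invariant under linear changes of coordinates. Replacing $B$ by $\kappa^4B$ and $N$ by $\kappa^3N$ gives the following.

**Fact B.3 (Scaling).** *If $H$ is $\bar\nu$-symmetric and $\kappa$-regular, then $\kappa^4H$ is $\kappa^4\bar\nu$-symmetric and $1$-regular.*

**Lemma B.4 (Log-barrier).** *$A_x^\top A_x$ is $n$-symmetric and $8$-regular.*

*Proof.* Put $t=A_xh$, so that $\|h\|_x=\|t\|_2$. Both points $x\pm h$ lie in $K$ exactly when $\|t\|_\infty\le1$, which gives symmetry.

Take $N(h)=\|t^2\|_2\le\|h\|_x^2$ and $B_h=2\sum_it_i\,a_i(x)a_i(x)^\top$. For a Gaussian as in (R1), each $t_i$ has variance at most $1$, so $\mathbb EN^2\le3\,\mathbb E\|t\|_2^2\le3d$. Conditions (R2) and (R3) follow from Cauchy–Schwarz and the bound $|(1-s)^{-2}-1-2s|\le8s^2$ for $|s|\le1/2$. ∎

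## C Correctness for Regular Metrics

Assume the hypotheses of Theorem 1.1, and set
$$G=H+L^2I,\qquad r^2=\frac{\alpha}{1+\epsilon},\qquad\gamma=r\sqrt d.$$
Choose $\alpha_0$ so that $\gamma\le10^{-5}$. Let $Q_x$ be the density of $\mathcal N(x,r^2G(x)^{-1})$. The accepted moves of the exact, non-lazy walk have density
$$P(x,z)=Q_x(z)\min\{1,\tau\},\qquad\tau=\frac{\pi(z)Q_z(x)}{\pi(x)Q_x(z)},$$
with $P(x,z)=0$ for $z\notin\operatorname{int}K$. Write $P(x,S)=\int_SP(x,z)\,dz$.

### C.1 Removing the approximation

**Lemma C.1.** *Algorithm 1 is lazy and reversible for $\pi$. The density $\widetilde P$ of its accepted moves satisfies $\widetilde P\ge\Omega(1)\cdot P$ pointwise.*

*Proof.* Laziness is built in. Averaging over the two independent oracle calls gives
$$\pi(x)\widetilde P(x,z)=\tfrac12\,\mathbb E\min\{\pi(x)\widetilde Q_x(z),\ \pi(z)\widetilde Q_z(x)\},$$
which is symmetric in $x$ and $z$.

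If the call at $x$ succeeds, the precision matrix of $\widetilde Q_x$ lies between $\frac{1-\epsilon}{1+\epsilon}r^{-2}G(x)$ and $r^{-2}G(x)$. Hence $\widetilde Q_x\ge\chi Q_x$ pointwise, where $\chi=(\frac{1-\epsilon}{1+\epsilon})^{d/2}=\Omega(1)$. Both calls succeed with probability at least $1/4$, so $\widetilde P\ge\chi P/8$. ∎

### C.2 Acceptance and overlap

Fix $x$, choose coordinates in which $G(x)=I$, and let $|\cdot|$ be the Euclidean norm in these coordinates. Then $\|h\|_x\le|h|$, the function $f$ is $1$-Lipschitz, and (R1) applies to every centered Gaussian with covariance $\preceq I$. For $|h|<1$ we have $x+h\in\operatorname{int}K$, and we write
$$\Delta=G(x+h)-I=H(x+h)-H(x)=B_h+Z_h.$$

**Lemma C.2 (Acceptance).** $P(x,K)\ge0.9$.

*Proof.* Let $\xi,\xi'$ be independent standard Gaussians, and let $h=r\xi$.

*The linear term.* By (R2), the linear form $l\mapsto\xi'^\top B_l\xi'$ has norm at most $N(\xi')$. Therefore
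$$\mathbb E\big[(\operatorname{tr}B_\xi)^2+2\|B_\xi\|_F^2\big]=\mathbb E(\xi'^\top B_\xi\xi')^2\le\mathbb EN(\xi')^2\le d.$$
The cubic $\xi^\top B_\xi\xi$ is odd, and by (R2) its gradient has norm at most $3N(\xi)$. The Poincaré inequality gives $\mathbb E(\xi^\top B_\xi\xi)^2\le9d$.

*The remainder.* Suppose $|h|<1$. By (R3), $|\xi^\top Z_h\xi|\le r^2N(\xi)^2$. Next, average (R3) over a standard Gaussian $k$ on the positive spectral subspace of $Z_h$, and then on the negative one. This shows that the absolute eigenvalues of $Z_h$ sum to at most $2r^2N(\xi)\sqrt d$. The same bound therefore holds for $|\operatorname{tr}Z_h|$ and $\|Z_h\|_F$.

Together, these estimates show that
$$V=|h|+\big(|\operatorname{tr}\Delta|+\|\Delta\|_F+|\xi^\top\Delta\xi|\big)\mathbf 1_{|h|<1}$$
has $\mathbb EV\le6\gamma+5\gamma^2\le10^{-4}$. So $V\le0.01$ with probability at least $0.99$. On that event, (1) gives
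$$2\log\tau=2\big(f(x)-f(x+h)\big)+\log\det(I+\Delta)-\xi^\top\Delta\xi\ge-2V.$$
Thus $P(x,K)\ge0.99e^{-0.01}>0.9$. ∎

**Lemma C.3 (Overlap).** *If $(y-x)^\top G(x)(y-x)\le r^2/100$, then $P(x,S^c)+P(y,S)\ge0.7$ for every measurable $S$.*

*Proof.* Take $h=y-x$. Conditions (R1)–(R3) give $\|\Delta\|\le|h|+|h|^2\le2|h|$. By (1),
$$2\,\mathrm{KL}(Q_x\|Q_y)=\operatorname{tr}\Delta-\log\det(I+\Delta)+\frac{h^\top(I+\Delta)h}{r^2}\le4d|h|^2+\frac{2|h|^2}{r^2}\le0.04.$$
Pinsker's inequality gives $Q_x(S^c)+Q_y(S)\ge0.9$. By Lemma C.2, the filter removes mass at most $0.1$ from each term. ∎

### C.3 Proof of Theorem 1.1

Let $x\ne y$ be interior points, and put $h=(y-x)/d_K(x,y)$. By the definition of $d_K$, the length of $h$ is at most the distance from $x$ to either end of the chord. So $x\pm h\in K$, which implies $\|h\|_x^2\le\bar\nu$ and $\|h\|_2\le R$. Hence
$$(y-x)^\top G(x)(y-x)\le(\bar\nu+L^2R^2)\,d_K(x,y)^2.\tag{2}$$

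Take $S$ with $\pi(S)\le1/2$. Within $\operatorname{int}K$, define
$$S_1=\{x\in S:P(x,S^c)<1/4\},\qquad S_2=\{y\in S^c:P(y,S)<1/4\},$$
and let $S_3=K\setminus(S_1\cup S_2)$. By Lemma C.3 and (2),
$$d_K(S_1,S_2)\ge s_0:=\frac r{10\sqrt{\bar\nu+L^2R^2}}.$$

If $\pi(S_3)<\pi(S)/2$, then $\pi(S_1)\ge\pi(S)/2$ and $\pi(S_2)\ge1/4$, so Lemma A.1 gives $\pi(S_3)\ge s_0\pi(S)/8$. This bound also holds in the other case, since $s_0\le1$. Because $\pi(x)P(x,z)$ is symmetric,
$$\int_SP(x,S^c)\,d\pi=\frac12\int_SP(x,S^c)\,d\pi+\frac12\int_{S^c}P(y,S)\,d\pi\ge\frac{\pi(S_3)}8\ge\frac{s_0\pi(S)}{64}.$$

By Lemma C.1, Algorithm 1 has conductance $\Omega(s_0)$. Since $s_0^{-2}=O(\bar\nu d+dL^2R^2)$, Lemma A.2 gives the number of steps. The cost of a step is dominated by two oracle calls, two evaluations of $f$, and two Cholesky factorizations of $d\times d$ matrices. ∎

## D Regularity of the Volumetric and Lee–Sidford Barriers

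In this appendix $p=2q\ge2$, and $w$ denotes Lewis weights rather than warmness. The symbol $\lesssim$ hides a factor $p^{O(1)}$.

### D.1 Definitions

For $M\succ0$, let
$$F(x,M)=-\log\det M+\frac1q\sum_i\big(a_i(x)^\top Ma_i(x)\big)^q.$$
As a function of $M$, this has positive definite Hessian. It tends to infinity at the boundary of the cone and at infinity, because the rows span $\mathbb R^d$. So it has a unique minimizer $M(x)$, which is smooth in $x$ and is characterized by
$$M^{-1}=\sum_i\big(a_i(x)^\top Ma_i(x)\big)^{q-1}a_i(x)a_i(x)^\top.\tag{3}$$
Put $w_i(x)=(a_i(x)^\top M(x)a_i(x))^q$. By (3), $M(x)^{-1}=A_x^\top W_x^{1-2/p}A_x$, and $w(x)$ is the vector of leverage scores of $W_x^{1/2-1/p}A_x$. This is the defining property of the $\ell_p$ Lewis weights. Also, $\min_MF(x,M)=\Psi_p(x)+d/q$.

Fix $x$ and choose coordinates in which $M(x)=I$. Then $a_i(x)=w_i^{1/p}u_i$ for unit vectors $u_i$, and $\sum_iw_iu_iu_i^\top=I$. In particular, $w_i\le1$ and $\sum_iw_i=d$. Define a map from $(\mathbb R^n,\|\cdot\|_w)$ to symmetric matrices, and its adjoint, by
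$$Uy=\sum_iw_iy_iu_iu_i^\top,\qquad(U^*X)_i=u_i^\top Xu_i.$$

An eigenvalue of $Uy$ with unit eigenvector $z$ is an average of the $y_i$ with weights $w_i(u_i^\top z)^2$. Applying Jensen's inequality and summing over an eigenbasis gives $\operatorname{tr}((Uy)^j)\le\sum_iw_iy_i^j$ for $j=2,4$. Together with duality and $\|u_i\|_2=1$, this yields
$$\|Uy\|_F\le\|y\|_w,\qquad\|(Uy)^2\|_F\le\|y^2\|_w,\qquad\|U^*X\|_w,\ \|U^*X\|_\infty\le\|X\|_F.\tag{4}$$

For a step $h$, put $t=A_xh$. Since $a_i(x+h)=a_i(x)/(1-t_i)$, equation (3) at $x+h$ reads
$$M^{-1}=\Gamma(M),\qquad\text{where }\ \Gamma(M)=U\big((U^*M)^{q-1}(1-t)^{-p}\big).\tag{5}$$
Substituting $M=I-E$ and keeping the linear terms gives
$$E=U\big(pt-(q-1)e\big),\qquad e=U^*E.\tag{6}$$
We define $E$ as the solution of (6), namely $E=p(\mathrm{Id}+(q-1)UU^*)^{-1}Ut$. Then $t,E,e$ are linear in $h$. Set
$$\beta=|t|+|e|,\qquad\rho=\|\beta^2\|_w.$$
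We write $t(h)$, $\rho(k)$ and so on when the argument matters. By (4) and (6),
$$\|e\|_\infty,\ \|e\|_w\le\|E\|_F\le p\|t\|_w,\qquad\|E^2\|_F\lesssim\rho.\tag{7}$$

Call $h$ *small* if $\|t\|_\infty+\|t\|_w\le p^{-C}$, for a sufficiently large absolute constant $C$. By (7), the quantities $\|E\|_F$, $\|\beta\|_\infty$ and $\rho\le\|\beta\|_\infty\|\beta\|_w$ are then below any prescribed fixed power of $1/p$.

### D.2 The error of the linear prediction

**Lemma D.1 (Main estimate).** *For small $h$, the matrix $D=M(x+h)-(I-E)$ satisfies $\|D\|_F\lesssim\rho$.*

*Proof.* Write $M=M(x+h)$ and $M_0=I-E$. The scalar Taylor formula gives
$$\big|(1-e)^{q-1}(1-t)^{-p}-1-pt+(q-1)e\big|\lesssim\beta^2.$$
So $\|\Gamma(M_0)-I-E\|_F\lesssim\rho$ by (4) and (6). Also, $M_0^{-1}-I-E=E^2M_0^{-1}$ has Frobenius norm $\lesssim\rho$ by (7). Thus the residual $\eta=\|M_0^{-1}-\Gamma(M_0)\|_F$ satisfies $\eta\lesssim\rho$, and in particular $\eta\le1/4$.

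Since $s\mapsto s^{q-1}$ is nondecreasing, $\langle\Gamma(M)-\Gamma(M_0),D\rangle\ge0$. Using $\Gamma(M)=M^{-1}$, we get
$$\eta\|D\|_F\ \ge\ \langle M_0^{-1}-\Gamma(M_0),D\rangle\ \ge\ \langle M_0^{-1}-M^{-1},D\rangle\ =\ \operatorname{tr}(M_0^{-1}DM^{-1}D)\ \ge\ \frac{\|D\|_F^2}{2(2+\|D\|_F)},$$
where the last step uses $\|M_0\|\le2$ and $\|M\|\le2+\|D\|_F$. As $\eta\le1/4$, this gives $\|D\|_F\le8\eta$. ∎

**Corollary D.2.** *Let $h$ be small, $\mu=U^*M(x+h)$, and $m=\mu^{\theta_1}(1-t)^{-\theta_2}$ with $|\theta_1|,|\theta_2|\le2p$. Then $v=\theta_2t-\theta_1e$ is linear in $h$, satisfies $|v|\lesssim\beta$, and*
$$|m-1-v|+(m-1)^2\lesssim\beta^2+|U^*D|.$$
*In particular, $\|m-1-v\|_w\lesssim\rho$ and $\|(m-1)^2\|_w\lesssim\rho$.*

*Proof.* We have $\mu=1-e+U^*D$. By (4) and Lemma D.1, both $\|U^*D\|_\infty$ and $\|U^*D\|_w$ are $\lesssim\rho$. Apply Taylor's formula in each coordinate. ∎

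### D.3 Weighted metrics

**Lemma D.3.** *Let $H(x)=\lambda A_x^\top W_x^\theta A_x$, where either*

1. *$\theta=1$ and $\lambda=n^{2/(p+2)}$, or*
2. *$\theta=1-2/p$, $\lambda=1$ and $n^{2/p}=O(1)$.*

*Then $H$ is $O(\lambda d)$-symmetric and $p^{O(1)}$-regular.*

*Proof.* Put $c=\lambda w^\theta$, so that $\|h\|_x=\|t\|_c$. We first check that
$$\lambda w\le c\le O(\lambda)(w+1/n),\qquad\|t\|_\infty\le\|h\|_x.\tag{8}$$
The first part is trivial in case 1. In case 2, it follows from $w_i\le1$ by treating $w_i\ge1/n$ and $w_i<1/n$ separately.

For the second part, scale $h$ so that $\|h\|_2^2=\sum_iw_i^{1-2/p}t_i^2=1$. Then $|t_i|\le w_i^{1/p}\le1$, which settles case 2. In case 1, put $z_i=w_it_i^2$ and $Z=\sum_iz_i$. We have $|t_i|^{p+2}\le z_i\le w_i^{(p+2)/p}$. With Hölder's inequality, this gives
$$\|t\|_\infty^2\le Z^{2/(p+2)},\qquad1=\sum_iz_iw_i^{-2/p}\le\sum_iz_i^{p/(p+2)}\le\lambda Z^{p/(p+2)}.$$
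Multiplying the two bounds proves (8). Symmetry follows, because $x\pm h\in K$ exactly when $\|t\|_\infty\le1$, and $\sum_ic_i=O(\lambda d)$.

By (4) and (8), $\|U^*X\|_c\lesssim\sqrt\lambda\|X\|_F$. Set $N(h)=\|\beta^2\|_c\ge\sqrt\lambda\,\rho$. Then (7), (8) and Lemma D.1 give
$$\|\beta\|_\infty,\ \|\beta\|_c\lesssim\|h\|_x,\qquad\text{and for small }h,\quad\|U^*D\|_c\lesssim N(h).\tag{9}$$
Moreover, $h$ is small whenever $\|h\|_x\le p^{-C}/2$.

*Condition (R1).* We have $N(h)\le\|\beta\|_\infty\|\beta\|_c\lesssim\|h\|_x^2$. For $\zeta$ as in (R1), the variables $t_i(\zeta)$ and $e_i(\zeta)$ are centered Gaussians, with variance $\lesssim1$ by (9). Hence $\mathbb E\beta_i^4\lesssim\mathbb E\beta_i^2$, and
$$\mathbb EN(\zeta)^2\lesssim\mathbb E\|\beta(\zeta)\|_c^2\lesssim\mathbb E\|\zeta\|_x^2\le d.$$

*Conditions (R2) and (R3).* Since $w(x+h)=w\mu^q(1-t)^{-p}$,
$$k^\top H(x+h)k=\sum_ic_im_it_i(k)^2,\qquad m=\mu^{q\theta}(1-t)^{-p\theta-2}.$$
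Take $v$ from Corollary D.2, and define $k^\top B_hl=\sum_ic_iv_i(h)t_i(k)t_i(l)$. Its absolute value is $\lesssim\sum_ic_i\beta_i(h)\beta_i(k)\beta_i(l)$, so Cauchy–Schwarz and (9) give (R2). The error in (R3) is at most
$$\|m-1-v\|_c\,\|t(k)^2\|_c\lesssim N(h)N(k),$$
by Corollary D.2 and (9). ∎

### D.4 Exact Hessians

Lemma D.3 already covers the matrices implemented in [GKM+24]. The same prediction also handles the Hessian of the barrier itself.

**Lemma D.4.** *With $\lambda=n^{2/(p+2)}$, the metric $\lambda\nabla^2\Psi_p$ is $O(p\lambda d)$-symmetric and $p^{O(1)}$-regular.*

*Proof.* Let $h$ be small and $M=M(x+h)$. The Hessian of a partial minimum is a Schur complement, so
$$k^\top\nabla^2\Psi_p(x+h)k=\min_{X=X^\top}J_h(X),\qquad J_h(X)=\frac{d^2}{ds^2}\Big|_{s=0}F(x+h+sk,\,M-sX).$$
Write $\bar t=t(k)$, $y=U^*X$ and $m_j=\mu^{q-2+j}(1-t)^{-p-j}$ for $j=0,1,2$. Differentiating gives
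$$J_h(X)=\operatorname{tr}(M^{-1}XM^{-1}X)+\sum_iw_i\big[(q-1)m_0y^2-2p\,m_1y\bar t+2(p+1)m_2\bar t^{\,2}\big]_i.$$

*At $h=0$.* Here $M=I$ and $m_j=1$, and the minimizer is $X=E(k)$ by (6). Since $\|X\|_F\ge\|y\|_w$, we have $J_0(X)\ge q\|y-2\bar t\|_w^2+2\|\bar t\|_w^2$. Taking $X=0$ for an upper bound gives
$$2A_x^\top W_xA_x\preceq\nabla^2\Psi_p(x)\preceq2(p+1)A_x^\top W_xA_x.\tag{10}$$
So symmetry and (R1) follow from case 1 of Lemma D.3, with $N=\sqrt\lambda\,\rho$.

*Keeping the old minimizer.* Fix $X=E(k)$ and put $Y=M^{-1}-I$. By (5), $Y=U(m-1)$ with $m=\mu^{q-1}(1-t)^{-p}$. Corollary D.2, together with (4), (6) and (7), gives
$$\|Y-E(h)\|_F\lesssim\rho(h),\qquad\|Y^2\|_F\lesssim\rho(h),\qquad\|YX\|_F^2=\operatorname{tr}(Y^2X^2)\lesssim\rho(h)\rho(k).$$
The trace in $J_h$ equals $\operatorname{tr}X^2+2\operatorname{tr}(YX^2)+\operatorname{tr}(YXYX)$. Replace it by $\operatorname{tr}X^2+2\operatorname{tr}(E(h)X^2)$, and replace each $m_j$ by its linearization from Corollary D.2. By Cauchy–Schwarz, the total error is $\lesssim\rho(h)\rho(k)$.

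The resulting expression has the form $J_0(E(k))+\lambda^{-1}k^\top B_hk$, where $B_h$ is symmetric, linear in $h$, and satisfies
$$|k^\top B_hl|\lesssim\lambda\,\big|\operatorname{tr}\big(E(h)E(k)E(l)\big)\big|+\lambda\sum_iw_i\beta_i(h)\beta_i(k)\beta_i(l).$$
Cauchy–Schwarz, (7) and (10) now give (R2).

*Changing the minimizer.* Since $\|M\|\le2$, the quadratic part of $J_h$ is at least $\frac14\|\cdot\|_F^2$. Therefore $0\le J_h(X)-\min J_h\le\|\nabla J_h(X)\|_F^2$. Subtracting $\nabla J_0(X)=0$ gives
$$\tfrac12\nabla J_h(X)=YX+XY+YXY+U\big((q-1)(m_0-1)y-p(m_1-1)\bar t\big).$$
As $\|Y\|\le1$,
$$\|\nabla J_h(X)\|_F^2\lesssim\|YX\|_F^2+\sum_{j=0,1}\|(m_j-1)^2\|_w\,\rho(k)\lesssim\rho(h)\rho(k).$$
After multiplication by $\lambda$, both errors are $\lesssim N(h)N(k)$. This is (R3). ∎

### D.5 Proof of Theorem 1.2

Apply Fact B.3 to Lemmas B.4, D.3 and D.4. For $p=2$ we have $\lambda=\sqrt n$ and $\kappa=O(1)$. For $p=\Theta(\log n)$ we have $\lambda=O(1)$ and $\kappa=\log^{O(1)}n$. This gives the table, and Theorem 1.1 gives the step counts.

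One leverage score computation costs $\widetilde O(nd^{\omega-1})$. At each query, run Lemma A.3 from scratch on $A_x$ with $\epsilon=1/(2d)$, and form $A_x^\top\widetilde W_x^{\,\theta}A_x$ from the approximate weights. Since $0\le\theta\le1$, this is an $\epsilon$-oracle. Its cost, including the membership test, is $\widetilde O(nd^{\omega-1})$. ∎

## E A Barrier for Which the Walk Is Slow

*Proof of Proposition 1.3.* Let $d$ be large and $a=d^{-2}$. Take a smooth, even, convex function $\sigma$ with $\sigma(s)=|s|$ for $|s|\ge a$. Then $|\sigma'|\le1$ and $|s|\le\sigma(s)\le\max\{|s|,a\}$. Define
$$\varphi(0)=\varphi'(0)=0,\qquad\varphi''=(1-\sigma)^{-2},\qquad g(x)=\sum_i\varphi(x_i).$$
The function $\varphi$ diverges at $\pm1$ and satisfies $|\varphi'''|\le2(\varphi'')^{3/2}$. Also,
$$|\varphi'(s)|\le\frac a{(1-a)^2}+\frac1{1-|s|}-1\le\sqrt{\varphi''(s)}.$$
So $g$ is a $d$-self-concordant barrier for the cube. Its Hessian $H$ satisfies the three conditions of [GKM+24, Assumption B.1]:

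- It is $2d$-symmetric, because $1\le(1-|s|)^2\varphi''(s)\le2$.
- The function $\log\det(H+I)$ is convex, because $\varphi''$ is log-convex and hence so is $\varphi''+1$.
- We have $\|H^{-1/2}\nabla\log\det H\|_2^2=\sum_i\varphi'''(x_i)^2/\varphi''(x_i)^3\le4d$.

Start uniformly on $K_0=[-a,a]^d$, so that $w=d^{2d}$. Put $r=\sqrt\alpha$. From $x\in K_0$, the proposal is $z_i=x_i+r(1-\sigma(x_i))\xi_i$ with $\xi$ standard Gaussian. When $\|\xi\|_\infty\le\log d$,
$$m_i:=\frac{\varphi''(z_i)}{\varphi''(x_i)}=1+2r|\xi_i|+O\Big(\frac{\log^2d}d\Big).$$
The Metropolis ratio then satisfies
$$\log\tau=\frac12\sum_i\big(\log m_i-(m_i-1)\xi_i^2\big)=r\sum_i\big(|\xi_i|-|\xi_i|^3\big)+O(\log^4d).$$

The terms of the last sum are i.i.d., have finite moments of every order, and have mean $-\sqrt{2/\pi}<-1/2$. So for every fixed $j$, outside an event of probability $O(d^{-j})$, the sum is at most $-d/2$ and $\|\xi\|_\infty\le\log d$. In that case $\log\tau\le-d^{1/4}/3$, because $r\ge d^{-3/4}$.

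Thus, uniformly over $x\in K_0$, the walk moves with probability $O(d^{-j})$ for every fixed $j$. After polynomially many steps it is still in $K_0$ with probability $1-o(1)$, whereas $\pi(K_0)=d^{-2d}$. ∎
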